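\documentclass[aps,prd,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\CH{\hat{\mathcal C}_H}
\def\dif{\mathrm{d}}

\begin{document}

\title{Loop quantum cosmology of Bianchi IX:\\ Self-adjointness and geodesic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singularity resolution in the diagonal Bianchi IX model of loop quantum cosmology, with the inverse triad corrections of Corichi and Karami. We prove that their Hamiltonian constraint operator is essentially self-adjoint. For the effective theory we prove that every solution whose volume ever exceeds the Planck scale value $V_c$ is timelike, null and spacelike geodesically complete, for fluids and scalar fields with non-negative energy density and pressure bounded from below. Earlier results excluded only a breakdown at finite cosmic time. We show that this is a strictly weaker property: the second prescription of Corichi and Karami and the extrinsic curvature quantization both have solutions that last for an infinite cosmic time, with bounded expansion and shear, and are geodesically incomplete. Without inverse triad corrections, the connection based theory has solutions that reach zero volume in finite time.
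\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Loop quantum cosmology (LQC) applies the methods of loop quantum gravity to homogeneous spacetimes, and its central prediction is that quantum geometry removes the big bang \cite{lqc}. In the flat isotropic model this prediction is under good control. The singularity is replaced by a bounce \cite{aps}, the evolution operator is essentially self-adjoint when the cosmological constant is not positive \cite{KL}, and the effective spacetime has no strong singularities \cite{singh}.

Less is known about the anisotropic models, of which Bianchi IX is the most important because of its role in the BKL picture of generic singularities \cite{BKL}. Wilson-Ewing quantized it using holonomies of the connection \cite{WE}, building on the Bianchi I and II models \cite{AWE,AWE2}. Gupt and Singh studied inverse triad corrections to this theory \cite{GS}. Singh and Wilson-Ewing proposed the `K' quantization, based on the extrinsic curvature, in which expansion and shear are absolutely bounded \cite{SWE}.

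Our starting point is the work of Corichi and Karami \cite{CK}, who built the constraint operator with unit lapse and inverse triad corrections. They showed that the singularity is formally resolved, in the sense that states of zero volume decouple. Essential self-adjointness was left as an expectation, and it is likewise an assumption in \cite{AWE}. In the effective theory they found that expansion, shear and density are unbounded on phase space. From a plot of the allowed region they argued that positivity of the energy keeps a large universe away from zero volume. Numerical solutions support this picture \cite{CM}.

The strongest analytic result that we know of is due to Saini and Singh \cite{SS}. For arbitrary matter, in a connection based theory with inverse triad corrections and in the `K' theory, they showed that the triads stay finite and non-zero at finite cosmic time. Hence no strong singularity occurs, and no geodesic ends, at such a time. This does not decide geodesic completeness. If one scale factor decays fast enough, a geodesic reaches infinite cosmic time within a finite affine length, as is familiar from inflation \cite{BGV}. Recent work relates completeness to energy conditions in Bianchi I spacetimes \cite{recent}, but does not treat the Bianchi IX dynamics.

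The purpose of this paper is to settle both questions for the model of \cite{CK}. We prove that the constraint is essentially self-adjoint (Theorem \ref{t:sa}). We prove that the effective spacetimes are geodesically complete, with no restriction on the anisotropy, for a family of Hamiltonians that also contains the connection based one of \cite{SS} (Theorem \ref{t:gc}). We then show that completeness fails for three other prescriptions, including the `K' theory (Theorem \ref{t:inc}).

Sec.~\ref{sec:2} fixes the variables and gives a criterion for completeness. The constraint operator is treated in Sec.~\ref{sec:3} and the effective theories in Sec.~\ref{sec:4}. Sec.~\ref{sec:5} discusses the scope of the results.

\section{Classical Theory}
\label{sec:2}

We follow the conventions of \cite{CK}. Space is SU(2), with invariant frames ${}^oe_i$ obeying $[{}^oe_i,{}^oe_j]=\epsilon_{ijk}{}^oe_k$ and dual co-frames ${}^o\omega^i$. The metric is $-\dif t^2+\sum_i a_i^2(t)({}^o\omega^i)^2$. Let $\vartheta=(2\pi^2)^{1/3}$ and $\ell_o=2\vartheta$. In the positive octant the triad components are $p_1=\ell_o^2a_2a_3$ and its permutations, the volume is $V=\sqrt{p_1p_2p_3}$, and the connection components obey $\{c_i,p_j\}=8\pi G\gamma\delta_{ij}$. The quantum theory supplies the scales $\lambda^2=4\sqrt3\pi\gamma\ell_{\rm Pl}^2$ and $V_c=2\pi\gamma\lambda\ell_{\rm Pl}^2$.

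With $\bar\mu_i=\lambda p_i/V$, we define the dimensionless variables
\be
v=\frac{V}{V_c},\qquad b_i=\bar\mu_ic_i,\qquad n_i=\frac{\vartheta\lambda V}{p_i^2},\qquad \tau=\frac{t}{\gamma\lambda}.
\ee
They satisfy, together with permutations,
\be\label{kin}
n_1n_2n_3=\frac{\nu}{v},\quad \nu=4\sqrt3\,\pi^2,\qquad\qquad
\sqrt{n_1n_2}=\frac{\vartheta\lambda p_3}{V}=\frac{\lambda}{2a_3}.
\ee
In particular, \emph{the largest $p_i$ has the smallest $n_i$, and this $n_i$ is at most $(\nu/v)^{1/3}$}.

The matter is a fluid and a scalar field, either of which may be absent:
\be\label{matter}
\rho V=V\rho_f(V)+\tfrac12B(V)\,p_\phi^2+VU(\phi),\qquad \rho_f\ge0,\quad B>0,\quad U\ge0 .
\ee
These functions are taken to be smooth for $V>V_c$. Classically $B=1/V$. The pressure is $P=-\partial(\rho V)/\partial V$. We write $(\varrho,\Pi)=8\pi G\gamma^2\lambda^2(\rho,P)$, so that $v\partial_v\varrho=-(\varrho+\Pi)$.

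For unit lapse the Hamiltonian constraint is
\be\label{CH}
\mathcal C_H=-\frac{V\,\F}{8\pi G\gamma^2\lambda^2},
\ee
where, classically,
\[
\F=\sum_{i<j}b_ib_j-2\sum_in_ib_i+(1+\gamma^2)\Big(2\sum_{i<j}n_in_j-\sum_in_i^2\Big)-\varrho .
\]
The effective Hamiltonians below also have the form (\ref{CH}), so we give the equations of motion for a general $\F$. Treat $b_i$, $n_i$ and $v$ as independent arguments, and set $f_i=\partial\F/\partial b_i$ and $N_i=n_i\,\partial\F/\partial n_i$. At fixed $c_j$, the derivative $p_i\partial_{p_i}$ sends $v$ to $v/2$, $n_j$ to $(\frac12-2\delta_{ij})n_j$, and $b_j$ to $(\delta_{ij}-\frac12)b_j$. On $\F=0$, Hamilton's equations are therefore
\be\label{eom}
\frac{\dot p_i}{p_i}=f_i,\qquad
\dot b_i=\frac12\sum_j(b_j-b_i)f_j+2N_i-\frac12\sum_jN_j-\frac12v\partial_v\F ,
\ee
where a dot denotes $\dif/\dif\tau$. In these units the expansion is $\theta=\dot v/v=\frac12\sum_if_i$ and the shear is $\sigma^2=\frac13\sum_{i<j}(f_i-f_j)^2$.

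We shall use the following criterion, which is of a standard type (compare \cite{CBC}).

\begin{lemma}\label{l:geo}
Let the $a_i$ be smooth and positive, and let $a_{\min}=\min_ia_i$. If $t$ ranges over $\R$ and $\int\min(\lambda,a_{\min})\,\dif t$ diverges at both ends, then all geodesics are complete. If some $\int a_i\,\dif t$ converges at an end of the range of $t$, then there are incomplete null and timelike geodesics.
\end{lemma}

\begin{proof}
Let $\xi^a$ be the tangent of a geodesic with affine parameter $s$, and let $\xi_i=\xi_a{}^oe^a_i$. The geodesic equation makes $\dif\xi_i/\dif s$ equal, up to an overall sign, to $\sum_{j,k}\epsilon_{ijk}\xi_j\xi_k/a_j^2$. Thus $\sum_i\xi_i^2$ is constant. Since
\[
(\dif t/\dif s)^2=-\xi^a\xi_a+\sum_i\xi_i^2/a_i^2,
\]
the product $\min(\lambda,a_{\min})|\dif t/\dif s|$ is bounded. Under the first hypothesis $t$ is then bounded on bounded intervals of $s$. Space is compact, so the tangent stays in a compact subset of the tangent bundle and the geodesic can be continued. For the second statement, take $\xi_i$ constant and non-zero and the other two components zero. A causal geodesic of this kind has $|\dif s/\dif t|\le a_i/|\xi_i|$.
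\end{proof}

\section{Quantum Theory}
\label{sec:3}

The gravitational Hilbert space has an orthonormal basis $|l\rangle$, $l\in\R^3$, on which $p_i=(2V_c)^{2/3}\mathrm{sgn}(l_i)l_i^2$ and $v=2|l_1l_2l_3|$. The operators $e^{\pm i\bar\mu_ic_i}$ shift $l_i$ by $\mp1/|l_jl_k|$, where $i,j,k$ are distinct. A shift changes $v$ to $v'=|v\pm2|$ and multiplies $|l_i|$ by $v'/v$. The inverse triad corrections are given by the bounded functions
\be
A(v)=\min(v,1),\qquad g(v)=\sqrt v\,\big(\sqrt{v+1}-\sqrt{|v-1|}\big).
\ee
The operator $\widehat{|p_i|^{-1/4}}$ has eigenvalue $g|p_i|^{-1/4}$ for $v>0$ and zero for $v=0$. The other negative powers are its powers.

The constraint of \cite{CK} is $\CH=\hat T+\hat Y$, where $\hat T=\hat{\mathcal C}^{(1)}+\hat{\mathcal C}^{(2)}$ and, up to real constants,\footnote{The operator formulas of \cite{CK} contain a few misprints. We read them so that the operator is symmetric and corresponds to the effective Hamiltonian of that paper.}
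\begin{align}
\hat{\mathcal C}^{(1)}&\propto\sum_{i\ne j}\hat X\,\hat\Xi_i\,\hat X\hat A\,\hat\Xi_j\,\hat X,\\
\hat{\mathcal C}^{(2)}&\propto\sum_{i}\hat p_j\hat p_k\,\widehat{|p_i|^{-1/2}}\,\big(\hat\varepsilon\hat A\,\hat s_i+\hat s_i\,\hat\varepsilon\hat A\big)\,\widehat{|p_i|^{-1/2}} .
\end{align}
Here $\hat s_i=\widehat{\sin\bar\mu_ic_i}$, $\hat\Xi_i=\mathrm{sgn}(l_i)\hat s_i+\hat s_i\,\mathrm{sgn}(l_i)$, $\hat\varepsilon$ is the orientation, and $\hat X$ has eigenvalue $g^2V^{1/3}$. The operator $\hat Y$ contains the curvature potential and the matter. It is diagonal in $l$ and vanishes at $v=0$. For $v>0$ it acts on $L^2(\R,\dif\phi)$ as $-\frac12\hbar^2B\,\partial_\phi^2+VU(\phi)$ plus a real constant depending on $l$. The domain $\mathcal D$ is the span of the vectors $|l\rangle\otimes\varphi$ with $\varphi\in C_c^\infty(\R)$. Without a scalar field the second factor is omitted.

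Since $U$ is continuous and non-negative, each of these Schr\"odinger operators is essentially self-adjoint on $C_c^\infty(\R)$ (Theorem X.28 of \cite{RS}). Hence $\hat Y$ is essentially self-adjoint on $\mathcal D$.

The difficulty is that $\hat{\mathcal C}^{(2)}$ is unbounded even at fixed volume, so a cutoff in $v$ does not control it. We cut off the largest triad component instead, using
\be
L(l)=\ln\max(1,|l_1|,|l_2|,|l_3|).
\ee
Cutoff arguments on graphs \cite{Mil} and conjugation by exponential weights \cite{CT} are standard. What is specific to this model is the estimate (\ref{key}) below.

States with $v=0$ are annihilated by $\CH$. The remaining ones split into invariant \emph{sectors}, labelled by $\epsilon\in[0,1]$, in which $v>0$ and $v\in\pm\epsilon+2\mathbb Z$. In each sector $v$ has a positive minimum $v_0$.

\begin{theorem}\label{t:sa}
The operator $\CH$ is essentially self-adjoint on $\mathcal D$. For each sector and each $\beta>0$ there is a constant $K_\beta$ such that all $\Psi$ in that sector satisfy
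\be\label{prop}
\|e^{\beta L}e^{it\CH}\Psi\|\le e^{K_\beta|t|}\,\|e^{\beta L}\Psi\|,\qquad t\in\R .
\ee
\end{theorem}

\begin{proof}
A direct sum of essentially self-adjoint operators is essentially self-adjoint, so we fix a sector. Let $K$ denote constants that may depend on it. For a shift within the sector, $|\ln(v'/v)|\le2/\min(v,v')\le K/v$. In particular $v$, $|p_i|$ and $n_i$ change by bounded factors.

The matrix $T_{l'l}$ is Hermitian, with at most 30 non-zero entries in each row and column. Any matrix with this pattern has norm at most 30 times the supremum of its entries. An entry of $\hat{\mathcal C}^{(1)}$ involves two shifts within the sector, because $\hat X$ vanishes at $v=0$. An entry of $\hat{\mathcal C}^{(2)}$ involves one shift, in some direction $i$. Since $|p_jp_k/p_i|\propto vn_i$,
\be\label{entries}
|\mathcal C^{(1)}_{l'l}|\le Kv,\qquad |\mathcal C^{(2)}_{l'l}|\le Kv\,n_i .
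\ee
In both cases $|L(l')-L(l)|\le K/v$. In the second case $L$ can change only if $|l_i|$ is the largest component before or after the shift. By (\ref{kin}), $n_i\le(\nu/v_0)^{1/3}$ at that point, so $n_i\le K$ at both points. Therefore
\be\label{key}
|T_{l'l}|\,|L(l')-L(l)|\le K .
\ee

Let $\chi=\max(0,\min(1,2-L/R))$ with $R>0$. Throughout the sector,
\be\label{range}
\tfrac12v_0\,e^{-2L}\le|l_i|\le e^L .
\ee
So $v$ and the $n_i$ are bounded on the support of $\chi$, and $\hat T\chi$ and its adjoint $\chi\hat T$ are bounded operators. By (\ref{key}), $\|[\chi^2,\hat T]\|\le K/R$.

Suppose that $\CH^*\Psi=\pm i\Psi$. For $\Phi\in\mathcal D$,
\[
\langle\chi\Psi,\hat Y\Phi\rangle=\langle\Psi,(\CH-\hat T)\chi\Phi\rangle=\langle\pm i\chi\Psi-\chi\hat T\Psi,\Phi\rangle .
\]
Thus $\chi\Psi$ is in the domain of the self-adjoint operator $\hat Y^*$, and $\hat Y^*\chi\Psi=\pm i\chi\Psi-\chi\hat T\Psi$. The number $\langle\chi\Psi,\hat Y^*\chi\Psi\rangle$ is real, so
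\[
\|\chi\Psi\|^2=\tfrac12\big|\langle\Psi,[\chi^2,\hat T]\Psi\rangle\big|\le K\|\Psi\|^2/R .
\]
Letting $R\to\infty$ gives $\Psi=0$, which proves essential self-adjointness.

For (\ref{prop}), let $\omega=\exp(\beta\min(L,R))$. This operator and its inverse are bounded and preserve $\mathcal D$. The entries of $\omega\CH\omega^{-1}-\CH$ are $T_{l'l}\,(\omega(l')/\omega(l)-1)$. By (\ref{key}) and $|L(l')-L(l)|\le K$, this difference has norm at most some $K_\beta$ independent of $R$. The generator of the group $\omega e^{it\CH}\omega^{-1}$ is thus a bounded perturbation of $\CH$, and the group has norm at most $e^{K_\beta|t|}$. Monotone convergence as $R\to\infty$ gives (\ref{prop}).
\end{proof}

The proof applies to any symmetric factor ordering that decouples $v=0$ and obeys (\ref{entries}). The theorem shows that no boundary condition is needed at degenerate or infinitely large geometries, which is the criterion of quantum regularity used in \cite{HM}. The unitary group that enters group averaging is therefore unique. If dust is used as a clock \cite{HP}, this group is the physical evolution. By (\ref{prop}) and (\ref{range}), a state of non-zero volume in $\mathcal D$ then keeps finite moments of all orders for the $p_i$, the $1/p_i$ and the spatial curvature, at all times.

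\section{Effective Equations with Inverse Triad Corrections}
\label{sec:4}

Write $s_i=\sin b_i$. For $v\ge1$, where $A=1$, we consider the effective Hamiltonians (\ref{CH}) with
\be\label{F}
\F=g^{\kappa_1}\sum_{i<j}s_is_j-2g^{\kappa_2}\sum_in_is_i
+(1+\gamma^2)g^{\kappa_3}\Big(2\sum_{i<j}n_in_j-g^{\kappa_4}\sum_in_i^2\Big)-\varrho .
\ee
The exponents are non-negative, with $\kappa_1,\kappa_2\le\kappa_3+2$ and $\kappa_4\ge6$. The Hamiltonian $\mathcal H_{\rm BIX}$ of \cite{CK} has exponents $(6,4,4,6)$. The connection based Hamiltonian of \cite{SS} has $(0,4,6,8)$.\footnote{See Eq.~(3.14) of \cite{SS}, with the term linear in $s_i$ as in their Eqs.~(3.15)--(3.17). That term has the opposite sign there. The shift $b_i\to b_i+\pi$ removes the difference and preserves (\ref{eom}).}

\begin{theorem}\label{t:gc}
Consider a solution of (\ref{F}), with matter (\ref{matter}), that has $V>V_c$ at one instant.
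\begin{enumerate}
\item[(i)] It exists for all $t\in\R$. At all times $v>v_*:=3/\sqrt8$ and $|\theta|,\sigma,\varrho\le Cv^2$, where $C$ depends only on $\gamma$ and the exponents.
\item[(ii)] If the pressure is bounded from below along the solution, then every timelike, null and spacelike geodesic is complete.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) holds on \emph{every} such solution if the fluid obeys the dominant energy condition, $U$ is bounded, and $B$ is non-increasing for $V>V_c$. The last condition holds for $B=g^\kappa/V$ with $\kappa\ge0$. Indeed, $\rho_f$ is then non-increasing and $P\ge-\rho_f(v_*V_c)-\sup U$. This covers vacuum, the massless scalar field, dust, radiation, a positive cosmological constant, and their mixtures.

\subsection{The allowed region and global existence}

For $v\ge1$ we have $g^2=2/(1+\sqrt{1-v^{-2}})$. If $1\le v\le v_*$, then $3/2\le g^2\le2$, and $\bar n=\frac13\sum_in_i\ge(\nu/v_*)^{1/3}>4$. Using $\sum_{i<j}n_in_j\le3\bar n^2\le\sum_in_i^2$ and $g^{\kappa_4}\ge27/8$, we find
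\be
g^{-\kappa_3}(\F+\varrho)\le6+12\bar n-\tfrac{33}{8}\bar n^2<0 .
\ee
Since $\varrho\ge0$, the constraint has no solution in this range. This proves the separation of large from small volumes that was found graphically in \cite{CK}. From now on $v>v_*$.

Define
\[
\alpha_1=g^{\kappa_1},\quad \alpha_2=g^{\kappa_2},\quad \alpha_3=(1+\gamma^2)g^{\kappa_3},\quad \eta=\alpha_3(g^{\kappa_4}-1).
\]
Here $g>1$, and $g^2=1+\frac14v^{-2}+\dots$ is a smooth function of $v^{-2}\in[0,\frac89]$. So the $\alpha_a$ are bounded and at least 1, they tend to $1$, $1$ and $1+\gamma^2$ as $v\to\infty$, and
\be\label{coef}
v\partial_v\alpha_a=O(v^{-2}),\qquad C^{-1}\le v^2\eta\le C,\qquad v\partial_v\eta=-2\eta+O(v^{-4}).
\ee
Label the axes so that $n_3$ is the smallest $n_i$, and set
\[
n=\sqrt{n_1n_2}=\frac{\lambda}{2a_{\min}},\qquad S=n_1+n_2,\qquad \delta=n_1-n_2 .
\]
Then $2n\le S\le2n+|\delta|$, and the constraint reads
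\be\label{con}
\F=\alpha_1\sum_{i<j}s_is_j-2\alpha_2(n_1s_1+n_2s_2)-E+r-\varrho=0,
\ee
where
\be
E=\alpha_3\delta^2+\eta\,(n_1^2+n_2^2),\qquad r=n_3\big[2\alpha_3S-2\alpha_2s_3-(\alpha_3+\eta)n_3\big].
\ee
Since $n_3\le\nu^{1/3}$, Eq.~(\ref{con}) gives $E+\varrho\le C(1+S)$. Combining this with $E\ge\eta S^2/2$ and with $E\ge\delta^2$, we obtain
\be\label{bounds}
S\le Cv^2,\qquad S+\delta^2+E+\varrho\le C(1+n).
\ee
The rates of change of the triads are
\be\label{fi}
f_i=\cos b_i\,\big[\alpha_1(s_j+s_k)-2\alpha_2n_i\big],
\ee
so $|f_i|\le C(1+S)$. The bounds in part (i) follow.

By (\ref{fi}), $|f_i|\le C$ whenever $p_i$ is the largest triad component. So $p_{\max}$ grows at most exponentially in either direction of time. Also $p_{\min}\ge V_c^2/p_{\max}^2$. On a bounded time interval, then, the $p_i$ stay in a compact subset of the region $v>1$. The bound on $\varrho$ controls $p_\phi$, and hence $\phi$, on that interval. Finally, (\ref{eom}) bounds $|\dot b|$ by a constant times $1+|b|$. The solution cannot leave every compact set in finite time, which proves part (i). This last conclusion is of the kind already obtained in \cite{SS}.

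\subsection{Geodesic completeness}

We now prove part (ii). The map $(\tau,b_i,p_\phi)\to(-\tau,\pi-b_i,-p_\phi)$ preserves the equations, so it suffices to consider the future. By Lemma \ref{l:geo}, we must rule out
\be\label{hyp}
\int^\infty\min(1,1/n)\,\dif\tau<\infty .
\ee
The bounds (\ref{bounds}) do not rule it out, because they allow $a_{\min}$ to decay while the volume grows. We assume (\ref{hyp}) and derive a contradiction. All estimates below hold for sufficiently large $\tau$, with constants that may depend on the solution.

\medskip\noindent\emph{Step 1: the solution stays in one channel of the potential.}
The function $n=\lambda/(2a_{\min})$ is locally Lipschitz, and $|\dot n|/n\le\frac12\sum_i|f_i|\le C(1+n)$ almost everywhere. So $\min(1,1/n)$ is uniformly Lipschitz. Being integrable, it tends to zero. By (\ref{bounds}) and (\ref{kin}),
\be\label{late}
n\to\infty,\qquad v\to\infty,\qquad n=O(v^2),\qquad S,\,\delta^2,\,E,\,\varrho,\,\theta=O(n),\qquad n_3S\to0,\qquad r\to0 .
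\ee
Thus $n_1,n_2\to\infty$ while $n_3\to0$, and the labelling of the axes is eventually fixed. Eq.~(\ref{hyp}) becomes $\int^\infty\dif\tau/n<\infty$. The variable $x=nv$ is a constant multiple of $p_3$, and
\be\label{x}
\dot x=f_3\,x,\qquad x\to\infty .
\ee
We shall contradict the last limit.

\medskip\noindent\emph{Step 2: the angles $b_1$ and $b_2$ are trapped.}
With $s_\pm=(s_1\pm s_2)/2$ we have $n_1s_1+n_2s_2=Ss_++\delta s_-$. Eq.~(\ref{con}) then implies
\[
s_+\big[2\alpha_2S-\alpha_1(s_++2s_3)\big]+\big(\alpha_1s_-^2+2\alpha_2s_-\delta+\alpha_3\delta^2\big)\le r .
\]
The square bracket is at least $S$. The quadratic form is at least $(\alpha_1-\alpha_2^2/\alpha_3)s_-^2$, and this coefficient tends to $\gamma^2/(1+\gamma^2)>0$. Hence, for some $c>0$,
\be\label{trap}
Ss_++c\,s_-^2\le r\qquad\text{whenever }s_+\ge0 .
\ee
If $s_1=1$ or $s_2=1$, then $s_+\ge0$ and $s_++|s_-|=1$, which (\ref{trap}) forbids since $r\to0$. So, for $i=1,2$, the angle $b_i$ stays in one interval of length $2\pi$. We can write $b_i=b_i^0+u_i$, with constants $b_i^0\equiv-\pi/2 \pmod{2\pi}$ and $|u_i|<\pi$.

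Put $u=(u_1+u_2)/2$ and $z=(u_1-u_2)/2$. Then
\[
|u|+|z|<\pi,\qquad s_+=-\cos u\cos z,\qquad s_-=\sin u\sin z .
\]
We claim that $S\cos z\ge-1$. Suppose that $\cos z<0$. Then $|u|<\pi-|z|<\pi/2$, so $s_+>0$ and $\sin^2u\le|s_-|$. By (\ref{trap}), $\cos u\ge1/2$, and so $S|\cos z|\le2Ss_+\le2r\le1$. This proves the claim.

Since $\cos b_i=\sin u_i$, Eq.~(\ref{fi}) gives $\theta=-\alpha_2S\sin u\cos z+O(1+|\delta|)$. Because $0\le u\sin u\le\pi$, the claim yields
\be\label{utheta}
u\,\theta\le C(1+|\delta|).
\ee

\medskip\noindent\emph{Step 3: a virial inequality.}
The constraint (\ref{con}) says that $-2\alpha_2(n_1s_1+n_2s_2)=E+\varrho+O(1)$. Therefore $Ss_+=O(1+E+\varrho)$. Since $f_3=2\cos b_3\,(\alpha_1s_+-\alpha_2n_3)$,
\be\label{f3}
|f_3|\le C\,\frac{1+E+\varrho}{n}=O(1).
\ee
Differentiating the expression for $\F$ in (\ref{con}), and then using the constraint, (\ref{coef}) and (\ref{late}), we get
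\be\label{N}
\begin{aligned}
N_1+N_2&=\varrho-E+O(1),& N_3&=O(1),\\
N_1-N_2&=-2(\alpha_3+\eta)S\delta+O(n),\quad& v\partial_v\F&=2\eta(n_1^2+n_2^2)+\varrho+\Pi+O(1).
\end{aligned}
\ee
Define
\[
b_\pm=\tfrac12(b_1\pm b_2),\qquad y=\ln(p_2/p_1),\qquad Q=v\,(b_3-b_+).
\]
Then $\dot y=f_2-f_1$, and (\ref{eom}) gives the exact equations
\begin{align}
\dot Q&=v\,(2N_3-N_1-N_2),\label{e1}\\
\dot b_-&=-\theta\,b_-+N_1-N_2,\label{e2}\\
2\dot u=2\dot b_+&=-b_-\dot y+Qf_3/v+N_1+N_2-N_3-v\partial_v\F .\label{e3}
\end{align}
From (\ref{e1}) and (\ref{N}),
\be\label{Q}
\dot Q=v\,\big[E-\varrho+O(1)\big].
\ee

The term $b_-\dot y$ in (\ref{e3}) comes from oscillations across the channel and has no definite sign. We trade it for $y\dot b_-$, as in the virial theorem. By Step 2, $b_-$ is bounded. Since $n_1=ne^{y}$ and $n_2=ne^{-y}$, we have $|y|\le|\delta|/(2n)$ and $\tanh y=\delta/S$. Using (\ref{late}),
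\[
y\theta=O(|\delta|),\qquad S\delta\,y=\delta^2\,\big(1+O(y^2)\big)=\delta^2+O(1),\qquad \eta\delta^2=O(1).
\]
Eqs.~(\ref{e2}) and (\ref{N}) now give $y\dot b_-=-2\alpha_3\delta^2+O(1+|\delta|)$. Adding this to (\ref{e3}), we find that the bounded quantity $w=2u+b_-y$ obeys
\be
\dot w=Qf_3/v-3E-\Pi+O(1+|\delta|).
\ee
Let $W=vw$, so that $\dot W=v(\dot w+\theta w)$. By (\ref{utheta}), $\theta w\le C(1+|\delta|)$. The pressure $\Pi$ is bounded from below, and $C|\delta|\le E+C^2/4$. Therefore
\be\label{W}
\dot W\le Qf_3-2vE+Cv,\qquad |W|\le Cv .
\ee

\medskip\noindent\emph{Step 4: the contradiction.}
Combining (\ref{x}), (\ref{Q}) and (\ref{W}) with $f_3=O(1)$, we obtain
\be\label{mono}
\frac{\dif}{\dif\tau}\,\frac{Q+W}{x}=\frac{\dot Q+\dot W-(Q+W)f_3}{nv}\le\frac{C-E-\varrho}{n}.
\ee
If $\int^\infty(E+\varrho)\,\dif\tau/n$ were finite, then $f_3$ would be integrable by (\ref{f3}), and $x$ would be bounded. So this integral diverges, and (\ref{mono}) gives $(Q+W)/x\to-\infty$.

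Since $W/x\to0$, eventually $Q\le-x$, and so $v/|Q|\le1/n$. Eq.~(\ref{Q}) gives $|\dot Q|\le Cvn$. Using (\ref{W}) once more,
\[
\frac{\dif}{\dif\tau}\Big(\ln x+\frac{W}{|Q|}\Big)\le f_3+\frac{Qf_3+Cv}{|Q|}+\frac{Cv^2n}{Q^2}\le\frac Cn .
\]
The right side is integrable and $W/|Q|\to0$, so $x$ is bounded. This contradicts (\ref{x}) and completes the proof of Theorem \ref{t:gc}. \hfill$\square$

\subsection{Other choices: incomplete solutions}

We now compare with three other effective theories, each defined for all $v>0$.
\begin{enumerate}
\item[(a)] The theory of \cite{WE}, without inverse triad corrections. It is (\ref{F}) with $g=1$.
\item[(b)] The second prescription of \cite{CK}, which reduces to the closed FLRW model. Its gravitational part is that of (a) multiplied by $A(v)$.
\item[(c)] The `K' theory \cite{SWE,SS}, without inverse triad corrections. Here $c_i$ stands for $\gamma$ times the extrinsic curvature component, and
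$\F=\sum_{i<j}s_is_j+\gamma^2\big(2\sum_{i<j}n_in_j-\sum_in_i^2\big)-\varrho$.
\end{enumerate}
The failure of (a) was anticipated in \cite{SS} from the form of the equations. Here we construct the solutions.

\begin{theorem}\label{t:inc}
Each of (a), (b) and (c) has vacuum solutions that are null and timelike geodesically incomplete. In (a) they reach $V=0$ in finite time, and the same happens with dust, whose density then diverges. In (b) and (c) the incomplete end lies at infinite cosmic time and is approached with bounded expansion and shear.
\end{theorem}

\begin{proof}
We restrict to the invariant set $p_1=p_2$, $b_1=b_2$. There $n_1=n_2=n$. Setting $m=nn_3=\vartheta^2\lambda^2/p_3$, we have
\[
v=\frac{\nu}{mn},\qquad a_3=\frac{\lambda}{2n},\qquad \frac{\dot n}{n}=\frac{f_3}{2}-f_1,\qquad \frac{\dot m}{m}=-f_3 .
\]

(a) Let $\varrho=\mu/v$ with $\mu\ge0$, and choose $m_0\in(0,1]$ with $2\mu m_0\le\nu$. In the region $m_0/2\le m\le2m_0$, $n\ge n_0$, we have $\F=-n(4s_1+\mu m/\nu)+O(1)$. For large $n_0$ the constraint forces $|s_1|<1/2$ in this region. By the intermediate value theorem it admits initial data with $m=m_0$, $n=n_0$ and $|b_1|<\pi/6$, and this inequality persists while the solution is in the region. There
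\[
f_1=\cos b_1\,(s_1+s_3-2n),\qquad f_3=2\cos b_3\,(s_1-n_3)
\]
give $|f_3|\le2$ and $1\le-\dif(1/n)/\dif\tau\le3$, again for large $n_0$. During a time $1/n_0$, $\ln m$ changes by at most $2/n_0<\ln2$, so the solution stays in the region. By (\ref{eom}) it continues as long as $n$ is finite. Thus $1/n$ reaches zero at some time $\tau_*\le1/n_0$, and both $v$ and $a_3$ are comparable to $\tau_*-\tau$. Lemma \ref{l:geo} gives incompleteness. The initial volume $\nu/(m_0n_0)$ can be made arbitrarily large by taking $m_0$ small.

(b) In vacuum the factor $A$ multiplies the whole constraint. The solutions are those of (a), with cosmic time $\dif\tau'=\dif\tau/A$. Near $\tau_*$, the quantities $A$, $a_3$ and $1/n$ are all comparable to $\tau_*-\tau$. Hence $\tau'\to\infty$, the rates $Af_i$ are bounded, and $\int a_3\,\dif\tau'$ converges.

(c) The vacuum constraint is $4\gamma^2m=\gamma^2n_3^2-s_1^2-2s_1s_3$. After eliminating $m$, Eqs.~(\ref{eom}) become
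\be
\begin{aligned}
\dot b_1&=\tfrac12(b_3-b_1)f_3+\gamma^2n_3^2,\\
\dot b_3&=-(b_3-b_1)f_1-s_1^2-2s_1s_3-2\gamma^2n_3^2,\\
\dot n_3&=\big(f_1-\tfrac32f_3\big)\,n_3,
\end{aligned}
\ee
with $f_1=\cos b_1\,(s_1+s_3)$ and $f_3=2s_1\cos b_3$. This system is smooth across $n_3=0$. On the line $n_3=0$, $b_3=\pi/2$ we have $\dot b_1=\dot n_3=0$, while $\dot b_3$ equals $1$ at $b_1=-\pi/2$ and $-\pi/2$ at $b_1=0$. So there is a fixed point with $-\pi/2<b_1<0$. At this point $m>0$, $f_1>0$ and $f_3=0$.

The covector $\dif n_3$ is a left eigenvector of the linearization, with eigenvalue $f_1>0$. It therefore does not vanish on the unstable subspace. By the unstable manifold theorem, some solution with $n_3>0$ approaches the fixed point exponentially as $\tau\to-\infty$. This is a Bianchi IX solution, and $a_3=\lambda n_3/(2m)$ is integrable in the past. Lemma \ref{l:geo} applies.
\end{proof}

The fixed point in (c) corresponds to the Nariai type solution that B\"ohmer and Vandersloot found in the Kantowski-Sachs model \cite{BV}. The argument above shows that Bianchi IX solutions approach it.

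\section{Discussion}
\label{sec:5}

For the first prescription of \cite{CK}, singularity resolution is now established beyond the formal level. The constraint operator has a unique self-adjoint extension, and the effective spacetimes are non-singular in the sense used in the singularity theorems. Both proofs use the fact that the largest triad component changes at a bounded logarithmic rate, however anisotropic the geometry is. Completeness also requires control of the motion along the channels of the potential, which is given by (\ref{W}) and (\ref{mono}).

These results bear on the choice of quantization. Absolute bounds on expansion and shear have been used as an argument for the `K' theory \cite{SWE,SS}, and their absence was a concern in \cite{CK}. Theorems \ref{t:gc} and \ref{t:inc} show that boundedness of these scalars on phase space is neither necessary nor sufficient for completeness. Among the prescriptions compared here, only those of the form (\ref{F}) give a complete spacetime for all vacuum data of large volume.

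Several questions remain open. Theorem \ref{t:sa} concerns the unit lapse constraint, and says nothing about the operator obtained by deparametrizing with respect to $\phi$. Theorem \ref{t:gc} takes the effective equations as given, and does not cover the disconnected region $V<V_c$. For an unbounded scalar potential it gives global existence, but it gives completeness only for solutions whose pressure stays bounded from below. Finally, the solutions of Theorem \ref{t:inc} have an extra symmetry, and we do not claim that incompleteness is generic in those theories.

\end{document}
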